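# Nontrapping resolvent estimates and Kato smoothing for operators of arbitrary order outside star-shaped obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P=p(D)$ be a positive Fourier multiplier whose symbol increases along rays. Examples are $(-\Delta)^\sigma$ for any $\sigma>0$, the relativistic Schrödinger operator, and the generator of any nondegenerate symmetric stable process. Let $H$ be the Dirichlet realization of $P$ outside a compact star-shaped set. We prove that $H$ satisfies the nontrapping resolvent estimate at all frequencies, with a constant independent of the obstacle. This extends Morawetz's estimate for the Laplacian to nonlocal operators and to operators of every order. The boundary needs no regularity. The symbol may be matrix valued, and it need not be convex or even continuous in the angular variables. We deduce global Kato smoothing estimates, absolute continuity of the spectrum and asymptotic completeness. The proof is a positive commutator argument that uses only the expanding half of the dilation group.

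## 1. Introduction

### 1.1. Background and problems

This paper concerns the exterior Dirichlet problem
$$
(P-z)u=f\ \text{ in }\ \Omega=\mathbb R^n\setminus K,\qquad u=0\ \text{ on }\ K, \tag{1.1}
$$
and the associated Schrödinger equation. Here $P=p(D)$, and $K$ is compact and star-shaped. We write $H$ for the corresponding self-adjoint operator on $L^2(\Omega)$. The case $P=\Delta^2$ describes a plate clamped along an obstacle. For $P=(-\Delta)^\sigma$ with $0<\sigma<1$, the operator $-H$ generates a stable process killed when it enters $K$.

For $P=-\Delta$, the basic result is the *nontrapping estimate*
$$
\big\|\mathbf 1_{|x|\le L}\,(H-k^2\mp i0)^{-1}\,\mathbf 1_{|x|\le L}\big\|\lesssim L/k,\qquad kL\ge1, \tag{1.2}
$$
where $K\subset\{|x|\le L\}$. Thus a star-shaped obstacle holds a wave no longer than free space does. The estimate goes back to Morawetz [Mor] and Morawetz–Ludwig [ML]; see also [LMP]. Chandler-Wilde and Monk [CM] removed all regularity assumptions on the boundary; see [CS] for recent applications. Estimate (1.2) is also the starting point for smoothing and Strichartz estimates in exterior domains [BGT]. Related decay results for elastic waves are in [Kap, IS].

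We consider the following problem.

> Does star-shapedness imply the analogue of (1.2) when $P$ is nonlocal, or has order different from two?

On the whole space, such estimates are known in great generality [AH, Ho, MY]. See [EGG, ZCV] for recent work on fractional operators with potentials or inhomogeneities. Scattering by clamped obstacles in plates has been studied at fixed frequency [BH, WY]. For nonlocal Dirichlet problems, star-shapedness has been used in Pohozaev identities and nonexistence theorems on bounded domains [RS1, RS2, RSV, Gr]. I have not found the analogue of (1.2) in the literature for any nonlocal operator, even outside a ball. Nor have I found it for higher-order Dirichlet problems outside general star-shaped obstacles.

Each of the usual methods meets a difficulty.

- Morawetz's method uses the positivity of the commutator with a radial vector field of bounded length. This positivity fails for general anisotropic symbols.
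- Propagation of singularities [MS] requires a smooth boundary and a second-order operator.
- Mourre's method [Mou] with the generator of dilations applies to every order on $\mathbb R^n$ [Ho, MY]. With an obstacle, the dilation group does not preserve the form domain. The first commutator then contains a boundary term that is not form bounded, and no second commutator is available.

We answer the question affirmatively for a class of symbols that contains all positive definite homogeneous ones.

### 1.2. Notations

Let $n,N\ge1$. Functions take values in $\mathbb C^N$, and functions on $\Omega$ are extended by zero.

- $\|\cdot\|$ is the $L^2$ norm or the operator norm. The inner product $\langle\cdot,\cdot\rangle$ is linear in its first entry and also denotes dual pairings.
- $\langle x\rangle=(1+|x|^2)^{1/2}$, $B(L)=\{|x|\le L\}$ and $D=-i\nabla$. The space $\mathcal H^s$ is the $L^2$-Sobolev space on $\mathbb R^n$.
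- For a symbol $b(\xi)$ we put $b_j=(\xi\cdot\nabla)^jb$. Only derivatives along rays are involved.
- $E_H$ is the spectral measure of $H$.

### 1.3. Main results

Let $p$ be a Borel function on $\mathbb R^n\setminus\{0\}$ with values in the Hermitian $N\times N$ matrices. Put $m(r)=\sup_{|\xi|=r}\|p(\xi)\|$.

**Assumption A.** The symbol $p$ is $C^5$ along every ray, $0<m(r)<\infty$, and there is $C_0\ge1$ such that
$$
p(\xi)\ge C_0^{-1}m(|\xi|),\qquad p_1(\xi)\ge C_0^{-1}m(|\xi|),\qquad \|p_j(\xi)\|\le C_0\,m(|\xi|)\quad(1\le j\le5).
$$

**Example.** Assumption A holds for every measurable symbol that is homogeneous of degree $2\sigma>0$ and satisfies $p(\xi)\sim|\xi|^{2\sigma}$. This includes $|\xi|^{2\sigma}$, $\sum_j|\xi_j|^{2\sigma}$ and the symbols of homogeneous self-adjoint strongly elliptic systems. It also holds for finite sums of such symbols of different degrees, for $\sqrt{1+|\xi|^2}-1$, and for $|\xi|\tanh|\xi|$.

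Assumption A gives $C_0^{-1}p\le p_1\le C_0^2p$. Hence
$$
t^{1/C_0}\,m(r)\le m(tr)\le t^{C_0^2}\,m(r),\qquad t\ge1. \tag{1.3}
$$
In particular $m$ is an increasing bijection of $(0,\infty)$. We define the *wavenumber* $k=k(z)$ by $m(k)=|z|$.

Let $\mathcal W=D(P^{1/2})$, and let $\mathcal W^*$ be its dual. Their norms are
$$
\|u\|_{\mathcal W}=\|(P+1)^{1/2}u\|,\qquad \|f\|_*=\|(P+1)^{-1/2}f\|.
$$
Throughout, $K\subset B(\rho)$ is a compact set, possibly empty, such that $tK\subset K$ for $0\le t\le1$. Let $\mathcal V$ be the closure of $C_0^\infty(\Omega)$ in $\mathcal W$. The operator $H$ is defined by the form $\langle P^{1/2}u,P^{1/2}v\rangle$ on $\mathcal V$.

For $z\notin[0,\infty)$ and $f\in\mathcal W^*$, let $R(z)f$ be the unique $u\in\mathcal V$ such that
$$
\langle (P-z)u,v\rangle=\langle f,v\rangle\qquad\text{for all }v\in\mathcal V. \tag{1.4}
$$
On $L^2(\mathbb R^n)$ we have $R(z)=(H-z)^{-1}\mathbf 1_\Omega$.

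**Theorem 1.1 (Nontrapping estimate).** *Under Assumption A there is $C=C(n,N,C_0)$ with the following property. Let $z\in\mathbb C\setminus[0,\infty)$ and $L,L'\ge\rho$. Let $f,h\in\mathcal W^*$ be supported in $B(L)$ and $B(L')$, respectively. Then*
$$
|\langle R(z)f,h\rangle|\le C(1+kL)^{1/2}(1+kL')^{1/2}\,\|(P+|z|)^{-1/2}f\|\,\|(P+|z|)^{-1/2}h\|. \tag{1.5}
$$
*In particular,*
$$
\|\mathbf 1_{B(L)}R(z)\mathbf 1_{B(L)}\|\le C\,\frac{1+kL}{|z|}. \tag{1.6}
$$

For $P=(-\Delta)^\sigma$ and $kL\ge1$, the right side of (1.6) is of order $Lk^{1-2\sigma}$. When $\sigma=1$ this is (1.2).

**Theorem 1.2 (Kato smoothing).** *Let Assumption A hold.*

1. *For $L\ge\rho$, put $a_L(\lambda)=\lambda^{1/2}(1+Lk(\lambda))^{-1/2}$. Then*
$$
\|\mathbf 1_{B(L)}\,a_L(H)e^{-itH}\psi_0\|_{L^2_tL^2_x}\le C(n,N,C_0)\|\psi_0\|.
$$
2. *Suppose also that $m(r)\sim r^{2\sigma}$ with $1/2<\sigma<n/2$. Then*
$$
\sup_{z\notin[0,\infty)}\|\langle x\rangle^{-\sigma}R(z)\langle x\rangle^{-\sigma}\|<\infty. \tag{1.7}
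$$
*Moreover, for $\zeta\in C_0^\infty(\mathbb R^n)$, the solution of $(i\partial_t-H)\psi=F$ with $\psi(0)=\psi_0$ satisfies*
$$
\|\langle x\rangle^{-\sigma}\psi\|_{L^2_tL^2_x}+\|\zeta\psi\|_{L^2_t\mathcal H^{\sigma-1/2}}\lesssim\|\psi_0\|+\|\langle x\rangle^{\sigma}F\|_{L^2_tL^2_x}. \tag{1.8}
$$

All time norms are taken over $\mathbb R$.

**Theorem 1.3 (Asymptotic completeness).** *Under Assumption A, the spectrum of $H$ is $[0,\infty)$ and is purely absolutely continuous. The wave operators*
$$
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}\mathbf 1_\Omega e^{-itP}
$$
*exist and are unitary from $L^2(\mathbb R^n)$ onto $L^2(\Omega)$.*

### 1.4. Further comments

**Remark 1.4 (Uniformity).** The constant in Theorem 1.1 does not depend on $K$. Screens, cusps and star-shaped sets with fractal boundary are all allowed. No condition is imposed on the curvature or the multiplicity of the characteristic variety.

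**Remark 1.5 (Size of the bounds).** The order $Lk^{1-2\sigma}$ and the gain of $\sigma-1/2$ derivatives are those of the free operator $(-\Delta)^\sigma$. Estimate (1.7) is an exterior version of the Kato–Yajima estimate [KY].

**Remark 1.6 (Scope).** The proof uses both the Dirichlet condition and the boundedness of $K$. We make no claim about other boundary conditions or unbounded obstacles.

### 1.5. Outline of the paper

Section 2 proves Theorem 1.1. Let $A$ be the generator of dilations. As in [Ho, MY], we use the positivity of $i[P,A]$ without spectral localization. As in [RS1, RS2], star-shapedness enters through the fact that dilations in one direction preserve the Dirichlet condition. Semigroups have also been used in abstract Mourre theory [GGM].

The main step is to test (1.4) with $(A-\alpha)^{-1}u$, where $\operatorname{Im}\alpha>0$, and to average over $\alpha$ near the real axis. These test functions belong to $\mathcal V$, so no boundary term has to be defined. The resulting identity has one term of the wrong sign, in which $|A|$ is large compared with $1+k\rho$. Its high-frequency part is absorbed by the main term. Its low-frequency part is an incoming wave, which we bound by a free propagation estimate in the spirit of [JMP].

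Sections 3 and 4 prove Theorems 1.2 and 1.3 using Kato's theory of smooth operators [Ka]. Appendix A contains a standard commutator expansion.

## 2. Resolvent estimates

The symbol $p(k\xi)/|z|$ satisfies Assumption A with the same $C_0$. Replacing $p$ by this symbol and $K$ by $kK$, we may assume throughout this section that
$$
m(1)=|z|=1.
$$
Implicit constants depend only on $n,N,C_0$ and on fixed cutoff functions. Those written $\lesssim_T$ may also depend on a parameter $T$, which is chosen at the end.

Let $A=\frac12(x\cdot D+D\cdot x)$, so that $e^{itA}u(x)=e^{nt/2}u(e^tx)$. On the Fourier side, $A=i(r\partial_r+n/2)$ with $r=|\xi|$. For a multiplier $b$,
$$
e^{-itA}b(D)e^{itA}=b(e^tD),\qquad i[b(D),A]=b_1(D). \tag{2.1}
$$
Call $b$ *tame* if it is $C^5$ along rays and $b,b_1,\dots,b_5$ are bounded. Commuting $A$ through $b(D)$ gives
$$
\|(A-\alpha)^{-1}b(D)u\|\le(\|b\|_\infty+\|b_1\|_\infty)\,\|(A-\alpha)^{-1}u\|,\qquad|\operatorname{Im}\alpha|\ge1. \tag{2.2}
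$$
In the same way, using duality for negative $j$, a tame $b$ satisfies
$$
\|\langle A/\Lambda\rangle^{j}b(D)u\|\le C_b\|\langle A/\Lambda\rangle^{j}u\|,\qquad j=\pm1,\pm3,\quad\Lambda\ge1. \tag{2.3}
$$

Fix a smooth function $\chi^\circ:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $T\ge(2C_0)^{C_0}$. By (1.3), $p(\xi)\ge2$ for $|\xi|\ge T$. Set
$$
\chi(\xi)=\chi^\circ(|\xi|/T),\qquad\tilde\chi(\xi)=\chi(\xi/2),\qquad u^\flat=\chi(D)u,\qquad u^\sharp=u-u^\flat.
$$
For $\Lambda\ge1$, $u\in L^2$ and $f\in\mathcal W^*$, define
$$
\|u\|_\Lambda=\|\langle A/\Lambda\rangle^{-1}u\|,\qquad
[f]_\Lambda=\|f\|_*+\sum_{\kappa\in\{\chi,\tilde\chi\}}\big\||A|^3\mathbf 1_{|A|\ge\Lambda}\,\kappa(D)f\big\|.
$$
The first quantity is nondecreasing in $\Lambda$, and the second is nonincreasing. For both choices of $\kappa$,
$$
\|\langle A/\Lambda\rangle^3\kappa(D)f\|\lesssim_T[f]_\Lambda. \tag{2.4}
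$$
Since $\tilde\chi=1$ on $B(2T)$, it follows that
$$
|\langle f,v\rangle|\lesssim_T[f]_\Lambda\|v\|_\Lambda\qquad\text{if }\operatorname{supp}\hat v\subset B(2T). \tag{2.5}
$$

Theorem 1.1 is a consequence of the next two statements.

**Theorem 2.1.** *There are $T$ and $C_1\ge8T$, depending only on $n,N,C_0$, with the following property. If $|z|=1$, $z\notin\mathbb R$, $\Lambda\ge\Lambda_1\ge C_1(1+\rho)$ and $[f]_{\Lambda_1}<\infty$, then $u=R(z)f$ satisfies*
$$
\|u\|_\Lambda+\|u^\sharp\|_{\mathcal W}\lesssim(\Lambda\Lambda_1)^{1/2}\,[f]_{\Lambda_1}.
$$

**Lemma 2.2.** *If $f\in\mathcal W^*$ is supported in $B(L)$ and $\Lambda\ge8T(1+L)$, then $[f]_\Lambda\lesssim_T\|f\|_*$.*

*Proof of Theorem 1.1.* By continuity we may assume $z\notin\mathbb R$. Since $R(z)^*=R(\bar z)$, we may also assume $L\le L'$. Take $\Lambda_1=C_1(1+L)$ and $\Lambda=C_1(1+L')$. By (2.3), (2.5), Theorem 2.1 and Lemma 2.2,
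$$
|\langle u,h\rangle|\lesssim[h]_\Lambda\|u\|_\Lambda+\|h\|_*\|u^\sharp\|_{\mathcal W}\lesssim(\Lambda\Lambda_1)^{1/2}\|f\|_*\|h\|_*.
$$
Undoing the scaling gives (1.5). ∎

*Proof of Lemma 2.2.* The Mellin transform
$$
\mathcal Mv(a,\omega)=(2\pi)^{-1/2}\int_0^\infty r^{n/2-1+ia}\,\hat v(r\omega)\,dr
$$
is unitary onto $L^2(\mathbb R\times\mathbb S^{n-1})$ and turns $A$ into multiplication by $a$.

Choose $\zeta\in C_0^\infty$ equal to $1$ near $B(L)$ and supported in $B(L+1)$, with derivatives bounded independently of $L$. Up to a constant factor, $\mathcal M(\kappa(D)f)(a,\omega)$ is the value of the distribution $f$ on $\zeta\Phi_{a,\omega}$, where
$$
\Phi_{a,\omega}(x)=\int_{\mathbb R}e^{ny/2}\kappa(e^y\omega)\,e^{i(ay-e^yx\cdot\omega)}\,dy.
$$
If $|a|\ge\Lambda$ and $|x|\le L+1$, then $|e^yx\cdot\omega|\le4T(1+L)\le|a|/2$ on the support of the amplitude. So the first $y$-derivative of the phase has size at least $|a|/2$, and all higher derivatives have size at most $|a|/2$. The amplitude and its derivatives are integrable. Repeated integration by parts gives
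$$
|\partial_x^\beta\Phi_{a,\omega}(x)|\le C_{T,\beta,J}\,|a|^{-J}\qquad\text{for all }\beta,J.
$$

Fix an integer $\ell\ge C_0^2/2$. By (1.3), $\|\cdot\|_{\mathcal W}\lesssim\|\cdot\|_{\mathcal H^\ell}$. Hence, for $|a|\ge\Lambda$,
$$
|\mathcal M(\kappa(D)f)(a,\omega)|\lesssim_T(1+L)^{n/2}|a|^{-J}\|f\|_*\le|a|^{n/2-J}\|f\|_*.
$$
Taking $J>n/2+4$ proves the lemma. ∎

We now turn to Theorem 2.1. Write $z=\lambda+i\varepsilon$. Fix $\theta\in C_0^\infty(\mathbb R)$ with $\theta\ge0$ and $\int\theta=1$. We take $\theta$ supported in $(-3,-2)$ if $\varepsilon>0$, and in $(2,3)$ if $\varepsilon<0$. Put $\tilde\theta(t)=\int\theta(\tau)e^{it\tau}d\tau$ and define
$$
M_\Lambda=i\int_0^\infty\tilde\theta(t)e^{-itA/\Lambda}\,dt,\qquad
M'_\Lambda=i\int_0^\infty e^{-t}e^{-itA/\Lambda}\,dt=(A/\Lambda-i)^{-1}.
$$
These are uniformly bounded functions of $A$, and
$$
\operatorname{Im}M_\Lambda=\pi\theta(A/\Lambda),\qquad\operatorname{Im}M'_\Lambda=\langle A/\Lambda\rangle^{-2}. \tag{2.6}
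$$
Finally, let $S=P^{1/2}$ and
$$
Q_\Lambda(w)=\int\theta(a/\Lambda)\,\|(A-a-i)^{-1}w\|^2\,da.
$$

The following lemma is the only place where star-shapedness is used.

**Lemma 2.3.** *The following hold uniformly in $\Lambda\ge1$.*

1. *$M_\Lambda$ and $M'_\Lambda$ are bounded on $\mathcal W$ and map $\mathcal V$ into $\mathcal V$. They preserve the condition $\operatorname{supp}\hat v\subset B(2T)$.*
2. *For $u\in\mathcal W$,*
$$
\operatorname{Im}\langle SM_\Lambda u,Su\rangle\gtrsim Q_\Lambda(Su),\qquad
|\operatorname{Im}\langle SM'_\Lambda u,Su\rangle|\lesssim\|Su\|_\Lambda^2.
$$
3. *For $w\in L^2$, we have $\Lambda^{-1}\|w\|_\Lambda^2+\langle\theta(A/\Lambda)w,w\rangle\lesssim Q_\Lambda(w)$.*

*Proof.* (1) Let $t\ge0$. The operator $e^{-itA}$ multiplies supports by $e^t$ and Fourier supports by $e^{-t}$. Star-shapedness gives $e^t\Omega\subset\Omega$, so $e^{-itA}$ preserves $C_0^\infty(\Omega)$. Since $p(e^{-t}\xi)\le p(\xi)$, these operators form a strongly continuous contraction semigroup on $\mathcal W$. This semigroup preserves $\mathcal V$, and (1) follows by integration in $t$.

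(2) Let $q=p^{1/2}$ and $\Sigma=(q_1q^{-1})(D)$. Differentiating $q^2=p$ gives $qq_1+q_1q=p_1$, so
$$
q_1=\int_0^\infty e^{-tq}p_1e^{-tq}\,dt,\qquad q_1q^{-1}+q^{-1}q_1=q^{-1}p_1q^{-1}.
$$
By Assumption A, $\|\Sigma\|\lesssim1$ and $\operatorname{Re}\Sigma\ge(2C_0)^{-1}$. Therefore $A-i\Sigma-\alpha$ is invertible for $\operatorname{Im}\alpha\ge0$, and its inverse has norm at most $2C_0$. With $y=(A-i\Sigma-\alpha)^{-1}w$, we have
$$
\operatorname{Im}\langle y,w\rangle=\langle(\operatorname{Re}\Sigma+\operatorname{Im}\alpha)y,y\rangle. \tag{2.7}
$$

Let $\operatorname{Im}\alpha>0$ and $u\in\mathcal W$. Then
$$
v=(A-\alpha)^{-1}u=i\int_0^\infty e^{it\alpha}e^{-itA}u\,dt
$$
belongs to $\mathcal W$, and so does $Av=u+\alpha v$. The product rule along rays gives $Sv\in D(A)$ and $(A-i\Sigma)Sv=SAv$. Thus
$$
S(A-\alpha)^{-1}u=(A-i\Sigma-\alpha)^{-1}Su. \tag{2.8}
$$
As $\delta\downarrow0$, the operators $\int\theta(a/\Lambda)(A-a-i\delta)^{-1}da$ converge to $M_\Lambda$ in operator norm on $\mathcal W$. Hence
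$$
SM_\Lambda u=\int\theta(a/\Lambda)\,(A-i\Sigma-a)^{-1}Su\,da.
$$
For real $a$ and $y=(A-i\Sigma-a)^{-1}w$, we have
$$
(A-a-i)^{-1}w=y+i(A-a-i)^{-1}(1-\Sigma)y.
$$
So $\|(A-a-i)^{-1}w\|\lesssim\|y\|$, and (2.7) gives the first inequality in (2).

For the second, take $\alpha=i\Lambda$. The resolvent identity gives
$$
\|(A-i\Sigma-i\Lambda)^{-1}w\|\lesssim\|(A-i\Lambda)^{-1}w\|=\Lambda^{-1}\|w\|_\Lambda.
$$
Since $M'_\Lambda=\Lambda(A-i\Lambda)^{-1}$, the claim follows from (2.7) and (2.8).

(3) We have $Q_\Lambda(w)=\langle\nu(A)w,w\rangle$, where
$$
\nu(\tau)=\int\frac{\theta(a/\Lambda)\,da}{(\tau-a)^2+1}\gtrsim\Lambda^{-1}\langle\tau/\Lambda\rangle^{-2}.
$$
Restricting the integral to $[\tau,\tau+1]$ also gives $\theta(\tau/\Lambda)\le2\nu(\tau)+C\Lambda^{-1}$. On the support of $\theta(\cdot/\Lambda)$, the last term is $O(\nu(\tau))$ by the previous bound. This proves (3). ∎

For $u=R(z)f$, define the force exerted by the obstacle by
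$$
g=(P-z)u-f\in\mathcal W^*.
$$
By (1.4), $g$ annihilates $\mathcal V$. In particular, $\operatorname{supp}g\subset K$ and $\langle g,u\rangle=0$.

**Lemma 2.4.** *For every $f\in\mathcal W^*$ and $\Lambda\ge8T(1+\rho)$,*
$$
[g]_\Lambda+\|u^\sharp\|_{\mathcal W}\lesssim_T\|f\|_*+\|\langle A/\Lambda\rangle^{-3}u\|.
$$

*Proof.* Put $X=\|\langle A/\Lambda\rangle^{-3}u\|$. Lemma 2.2 gives $[g]_\Lambda\lesssim_T\|g\|_*$. By (2.3) and (2.4), for each tame $b$,
$$
|\langle\chi(D)g,b(D)u\rangle|\le C_{T,b}\,\|g\|_*X. \tag{2.9}
$$

On the support of $1-\chi$ we have $p\ge2$. There,
$$
\|(p+1)(p-z)^{-1}\|\le3,\qquad\operatorname{Re}(p-z)^{-1}\ge\tfrac13(p+1)^{-1}.
$$
Since $u^\sharp=(1-\chi(D))(P-z)^{-1}(f+g)$, the first bound gives $\|u^\sharp\|_{\mathcal W}\lesssim\|f\|_*+\|g\|_*$. The second bound, the identity $\langle g,u^\sharp\rangle=-\langle g,u^\flat\rangle$ and (2.9) give
$$
\langle g,(1-\chi(D))(P+1)^{-1}g\rangle\lesssim_T\|g\|_*(X+\|f\|_*).
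$$

For the remaining frequencies, write
$$
\langle g,\chi(D)(P+1)^{-1}g\rangle=\langle\chi(D)g,(P+1)^{-1}(P-z)u\rangle-\langle g,\chi(D)(P+1)^{-1}f\rangle.
$$
The symbol $(p+1)^{-1}(p-z)$ is tame, uniformly in $z$. By (2.9), this expression obeys the same bound. Adding the two estimates gives $\|g\|_*\lesssim_TX+\|f\|_*$. ∎

The next lemma says that $u$ contains almost no incoming wave. Choose a real $\eta\in C_0^\infty(\mathbb R)$ equal to $1$ on $\operatorname{supp}\theta$. We take $\eta$ supported in $(-4,-1)$ if $\varepsilon>0$, and in $(1,4)$ if $\varepsilon<0$.

**Lemma 2.5.** *If $\Lambda\ge\Lambda_1\ge8T(1+\rho)$, then*
$$
\|\eta(A/\Lambda)u^\flat\|\lesssim_T\Lambda^{-1}\big(\|u\|_\Lambda+[f]_{\Lambda_1}\big).
$$

*Proof.* Put $Y=\|u\|_\Lambda+[f]_{\Lambda_1}$, $v=u^\flat$ and $G=\chi(D)(f+g)$. By (2.3), $\|v\|_\Lambda\lesssim_TY$. By Lemma 2.4,
$$
\|\langle A/\Lambda\rangle\mathbf 1_{|A|\ge\Lambda}G\|\lesssim\Lambda^{-3}[f+g]_{\Lambda_1}\lesssim_T\Lambda^{-3}Y. \tag{2.10}
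$$

The Hermitian symbol $b=\tilde\chi p+2(1-\tilde\chi)$ is tame, and $(b(D)-z)v=G$. For a sufficiently large $C_T$,
$$
b_1+C_T(b-z)^*(b-z)\ge(2C_0)^{-1}. \tag{2.11}
$$
Indeed, for $|\xi|\ge T$ we have $b\ge2$, and $b_1$ is bounded. For $|\xi|\le T$ we have $b_1\ge b/C_0$, and $s+|s-z|^2\ge3/4$ for all $s\ge0$.

Define
$$
\varphi(\tau)=-\int_\tau^\infty\eta^2\quad\text{if }\varepsilon>0,\qquad
\varphi(\tau)=\int_{-\infty}^\tau\eta^2\quad\text{if }\varepsilon<0.
$$
Then $\varphi'=\eta^2$, $\varepsilon\varphi\le0$, and $\varphi$ vanishes on $[-1,1]$. In the rest of this proof, $\varphi,\eta$ and their derivatives are evaluated at $A/\Lambda$.

Lemma A.1 gives
$$
\begin{aligned}
i[b(D),\varphi]&=\Lambda^{-1}b_1(D)\varphi'+\tfrac i2\Lambda^{-2}b_2(D)\varphi''+O(\Lambda^{-3}),\\
\eta\,b_1(D)\,\eta&=b_1(D)\varphi'+\tfrac i2\Lambda^{-1}b_2(D)\varphi''+O(\Lambda^{-2}).
\end{aligned}
$$
The error bounds remain valid after multiplication by $\langle A/\Lambda\rangle$ on both sides. On the other hand, the equation for $v$ gives
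$$
\langle i[b(D),\varphi]v,v\rangle=2\varepsilon\langle v,\varphi v\rangle+2\operatorname{Im}\langle G,\varphi v\rangle\le2|\langle\varphi G,v\rangle|.
$$
Combining these formulas with (2.10), we obtain
$$
\langle b_1(D)\eta v,\eta v\rangle\le C_T\Lambda^{-2}Y^2.
$$
Lemma A.1 and (2.10) also give
$$
\|(b(D)-z)\eta v\|\le\|\eta G\|+\|[b(D),\eta]v\|\lesssim_T\Lambda^{-1}Y.
$$
Applying (2.11) to $\eta v$ completes the proof. ∎

*Proof of Theorem 2.1.* Let $\Lambda\ge\Lambda_1\ge8T(1+\rho)$, and put
$$
w=Su,\qquad\mathcal E=[f]_{\Lambda_1}\big([f]_{\Lambda_1}+\|u\|_{\Lambda_1}\big).
$$

*Step 1: three test functions.* Let $M$ be any of $1$, $M_\Lambda$, $M'_\Lambda$. By Lemma 2.3(1), $Mu\in\mathcal V$. Use it in (1.4), conjugate, and take imaginary parts. This gives
$$
\operatorname{Im}\langle SMu,w\rangle=\lambda\langle(\operatorname{Im}M)u,u\rangle-\varepsilon\langle(\operatorname{Re}M)u,u\rangle-\operatorname{Im}\langle f,Mu\rangle. \tag{2.12}
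$$
The operator $M$ commutes with $A$, and the Fourier support of $Mu^\flat$ lies in $B(2T)$. By (2.5) and Lemma 2.4,
$$
|\langle f,Mu\rangle|\lesssim_T[f]_{\Lambda_1}\|u^\flat\|_{\Lambda_1}+\|f\|_*\|u^\sharp\|_{\mathcal W}\lesssim_T\mathcal E.
$$

The choice $M=1$ gives $|\varepsilon|\|u\|^2\lesssim_T\mathcal E$. The last two terms in (2.12) are therefore bounded by $C_T\mathcal E$ for all three choices.

Now take $M=M'_\Lambda$. By (2.6) and Lemma 2.3(2), we get $|\lambda|\|u\|_\Lambda^2\lesssim_T\|w\|_\Lambda^2+\mathcal E$. Since $|\lambda|+|\varepsilon|\ge1$,
$$
\|u\|_\Lambda^2\lesssim_T\|w\|_\Lambda^2+\mathcal E. \tag{2.13}
$$
Finally, $M=M_\Lambda$ gives
$$
Q_\Lambda(w)\le C\langle\theta(A/\Lambda)u,u\rangle+C_T\mathcal E, \tag{2.14}
$$
where $C$ is independent of $T$.

*Step 2: the choice of $T$.* We have $u^\sharp=\beta(D)w$ with $\beta=(1-\chi)p^{-1/2}$. By Assumption A and the bound on $\Sigma$,
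$$
\|\beta\|_\infty+\|\beta_1\|_\infty\lesssim m(T)^{-1/2},
$$
with a constant independent of $T$. Lemma 2.3(3) and (2.2) give
$$
\langle\theta(A/\Lambda)u^\sharp,u^\sharp\rangle\lesssim Q_\Lambda(u^\sharp)\lesssim m(T)^{-1}Q_\Lambda(w).
$$
Moreover,
$$
\langle\theta(A/\Lambda)u,u\rangle\le2\langle\theta(A/\Lambda)u^\sharp,u^\sharp\rangle+2\|\theta\|_\infty\|\eta(A/\Lambda)u^\flat\|^2.
$$
Since $m(T)\ge T^{1/C_0}$, we can fix $T$ so large that the contribution of $u^\sharp$ is absorbed by the left side of (2.14). Lemma 2.5 then yields
$$
Q_\Lambda(w)\lesssim\mathcal E+\Lambda^{-2}\|u\|_\Lambda^2.
$$

*Step 3: conclusion.* Combining the last estimate with (2.13) and Lemma 2.3(3), we find
$$
\|u\|_\Lambda^2\lesssim\Lambda\mathcal E+\Lambda^{-1}\|u\|_\Lambda^2.
$$
The left side is finite because $u\in L^2$. If $C_1$ is large enough, it follows that $\|u\|_\Lambda^2\lesssim\Lambda\mathcal E$ for all $\Lambda\ge\Lambda_1\ge C_1(1+\rho)$.

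Taking $\Lambda=\Lambda_1$ gives $\|u\|_{\Lambda_1}\lesssim\Lambda_1[f]_{\Lambda_1}$. Hence $\mathcal E\lesssim\Lambda_1[f]_{\Lambda_1}^2$, which proves the bound on $\|u\|_\Lambda$. The bound on $u^\sharp$ follows from Lemma 2.4 at the scale $\Lambda_1$. ∎

## 3. Kato smoothing estimates

We now drop the normalization $m(1)=|z|=1$. We use the following form of Kato's theorem ([Ka, Theorem 5.1], [ReS, Theorem XIII.25]). If $G$ is a bounded operator into a Hilbert space and $\|GE_H(J)\|^2\le c|J|$ for all bounded intervals $J$, then
$$
\int_{\mathbb R}\|Ge^{-itH}\psi_0\|^2\,dt\le2\pi c\|\psi_0\|^2. \tag{3.1}
$$
It suffices to check short intervals, since $\|GE_H(J)\|^2=\|GE_H(J)G^*\|$ is subadditive in $J$. For $J=[\lambda-\varepsilon,\lambda+\varepsilon]$ and $z=\lambda+i\varepsilon$,
$$
\|GE_H(J)\|^2\le2\varepsilon^2\|G(H-z)^{-1}\|^2=2\varepsilon\|G\operatorname{Im}(H-z)^{-1}G^*\|. \tag{3.2}
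$$
An unbounded $G$ is treated by first multiplying it by a spectral projection for a compact interval.

*Proof of Theorem 1.2.* (1) Let $\lambda>0$ and $\varepsilon\le\lambda/2$. By (1.3), (1.6) and (3.2),
$$
\|\mathbf 1_{B(L)}E_H(J)\|^2\lesssim|J|\,a_L(\lambda)^{-2}.
$$
Since $a_L$ is comparable to $a_L(\lambda)$ on $J$, we can apply (3.1) to $\mathbf 1_{B(L)}a_L(H)E_H([1/j,j])$. Letting $j\to\infty$ proves the claim. Note that $0$ is not an eigenvalue of $H$, because $p>0$.

(2) Constants may now depend on $p,\rho,\zeta$. Enlarge $\rho$ so that $\rho\ge1$ and $\operatorname{supp}\zeta\subset B(\rho)$. Let
$$
G_1=\langle x\rangle^{-\sigma},\qquad G_2=\langle D\rangle^{\sigma-1/2}\zeta.
$$
We claim that $G_iR(z)G_j^*$ is bounded uniformly in $z$ for $i,j\in\{1,2\}$. By Theorem 1.1, it is enough to decompose $h=G_i^*v$ as a sum $\sum_lh_l$ such that $\operatorname{supp}h_l\subset B(L_l)$, $L_l\ge\rho$ and
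$$
\sum_l(1+kL_l)^{1/2}\|(P+|z|)^{-1/2}h_l\|\lesssim\|v\|. \tag{3.3}
$$
Recall that $|z|\sim k^{2\sigma}$.

For $G_1$, take $L_l=2^l\max(\rho,1/k)$. Let $h_0$ be the restriction of $h$ to $B(L_0)$, and $h_l$ its restriction to $B(L_l)\setminus B(L_{l-1})$. For $l\ge1$, the summand is $O((kL_l)^{1/2-\sigma}\|v\|)$. These bounds are summable, since $kL_0\ge1$ and $\sigma>1/2$.

If $k>1/\rho$, the term $l=0$ is $O(k^{1/2-\sigma}\|v\|)$. If $k\le1/\rho$, then $kL_0=1$. In that case we use the dual Hardy inequality $\||D|^{-\sigma}h_0\|\lesssim\||x|^\sigma h_0\|$, valid for $\sigma<n/2$ [He].

For $G_2$, the distribution $h$ is supported in $B(\rho)$ and satisfies $\|h\|_{\mathcal H^{1/2-\sigma}}\lesssim\|v\|$. A single term suffices. For $k\ge1$, (3.3) follows from
$$
k\langle\xi\rangle^{2\sigma-1}\lesssim|\xi|^{2\sigma}+k^{2\sigma}.
$$
For $k\le1$, it follows from $\sup_{|\xi|\le1}|\hat h(\xi)|\lesssim\|v\|$ and the local integrability of $|\xi|^{-2\sigma}$.

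This proves the claim, and in particular (1.7). Estimates (3.1) and (3.2) give (1.8) when $F=0$. When $\psi_0=0$, we have for $\operatorname{Im}z>0$
$$
\int_0^\infty e^{izt}\psi(t)\,dt=-R(z)\int_0^\infty e^{izt}F(t)\,dt.
$$
Apply Plancherel's theorem in $\operatorname{Re}z$, use the claim, and let $\operatorname{Im}z\downarrow0$. This gives (1.8) on $t>0$. Negative times are treated in the same way. ∎

## 4. Asymptotic completeness

*Proof of Theorem 1.3.* By (1.6) and (3.2), the spectral measure of each compactly supported vector is absolutely continuous on $(0,\infty)$. Such vectors are dense, and $0$ is not an eigenvalue. Hence $H$ is purely absolutely continuous. Taking $K=\emptyset$ gives the same conclusion for $P$.

*Step 1: smoothness of the obstacle force.* For $u\in D(H)$, set $\Gamma u=Pu-Hu\in\mathcal W^*$. This distribution is supported in $K$. Fix a compact interval $I\subset(0,\infty)$, and let $\operatorname{Re}z\in I$ and $0<|\operatorname{Im}z|\le1$. Constants may depend on $I,p,\rho$.

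The scaling used in Section 2 commutes with $A$, and the scaling factors now range over a compact set. By (2.3), $[\langle A\rangle^{-3}v]_{\Lambda_1}\lesssim\|v\|$. Theorem 2.1 therefore gives
$$
\|\langle A\rangle^{-3}R(z)\langle A\rangle^{-3}\|\lesssim1,
\qquad\text{and hence}\qquad
|\operatorname{Im}z|\,\|\langle A\rangle^{-3}R(z)\|^2\lesssim1.
$$
By Lemma 2.4, for $f\in L^2(\Omega)$,
$$
\|\Gamma R(z)f\|_*\lesssim\|f\|+\|\langle A\rangle^{-3}R(z)f\|\lesssim|\operatorname{Im}z|^{-1/2}\|f\|.
$$
Thus (3.1) and (3.2) imply
$$
\int_{\mathbb R}\|\Gamma e^{-itH}E_H(I)u_0\|_*^2\,dt\lesssim\|u_0\|^2. \tag{4.1}
$$

*Step 2: localized limits.* Let $u_0\in\operatorname{Ran}E_H(I)$ and $v_0\in\operatorname{Ran}E_P(I)$. Put $u(t)=e^{-itH}u_0$ and $v(t)=e^{-itP}v_0$. Choose $\zeta\in C_0^\infty$ equal to $1$ near $K$, and let $\ell$ be as in the proof of Lemma 2.2. Then
$$
\Big|\frac d{dt}\langle u(t),v(t)\rangle\Big|=|\langle\Gamma u(t),v(t)\rangle|\lesssim\|\Gamma u(t)\|_*\|\zeta v(t)\|_{\mathcal H^\ell}.
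$$
The Fourier support of $v_0$ lies in a fixed compact set. Apply Theorem 1.2(1), with no obstacle, to the derivatives of $v_0$. This shows that the last factor has $L^2_t$ norm $O(\|v_0\|)$. By (4.1) and the Cauchy–Schwarz inequality, both
$$
E_H(I)e^{itH}\mathbf 1_\Omega e^{-itP}E_P(I)
$$
and its adjoint converge strongly as $t\to\pm\infty$.

*Step 3: removal of the cutoffs.* For $f\in L^2(\mathbb R^n)$,
$$
R(-1)f-(P+1)^{-1}f=(P+1)^{-1}g,
$$
where $\operatorname{supp}g\subset K$ and $\|g\|_*\lesssim\|f\|$. For $\|f\|\le1$, the functions $\hat g$ are uniformly bounded and equicontinuous on compact sets. Also,
$$
\|\mathbf 1_{|D|>r}(P+1)^{-1}g\|^2\lesssim m(r)^{-1}\longrightarrow0\qquad(r\to\infty).
$$
So the resolvent difference is compact. By polynomial approximation, $\phi(H)\mathbf 1_\Omega-\phi(P)$ is compact for every $\phi\in C_0^\infty(\mathbb R)$. Multiplying by $\mathbf 1_K$ shows that $\mathbf 1_K\phi(P)$ is compact too.

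Both evolutions tend weakly to zero, since their generators are absolutely continuous. Take $\phi$ supported in $I$ and equal to $1$ on a smaller interval $I'$. For vectors with spectral support in $I'$, compactness allows us to remove the outer projections in Step 2. As $I'$ varies, such vectors are dense. Hence both
$$
W_\pm\qquad\text{and}\qquad\operatorname*{s-lim}_{t\to\pm\infty}e^{itP}e^{-itH}
$$
exist. They are adjoint to each other. The second is an isometry, and so is the first, because $\mathbf 1_Ke^{-itP}\to0$ strongly. Therefore $W_\pm$ are unitary. They intertwine $P$ and $H$, and the spectrum of $P$ is $[0,\infty)$. ∎

## Appendix A. A commutator expansion

**Lemma A.1.** *Let $J\ge1$. Suppose that $b$ is $C^{J+2}$ along rays and that $b,b_1,\dots,b_{J+2}$ are bounded. Let $\varphi\in C^\infty(\mathbb R)$ with $\varphi'\in C_0^\infty(\mathbb R)$. For $\Lambda\ge1$,*
$$
\varphi(A/\Lambda)b(D)=\sum_{j<J}\frac{i^j}{j!\,\Lambda^j}\,b_j(D)\,\varphi^{(j)}(A/\Lambda)+\mathcal R_J,
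$$
*where*
$$
\|\langle A/\Lambda\rangle\mathcal R_J\langle A/\Lambda\rangle\|\le C_{\varphi,J}\,\Lambda^{-J}\max_{j\le J+2}\|b_j\|_\infty.
$$

*Proof.* Write $\varphi(\tau)=\int\check\varphi(t)e^{it\tau}dt$. By (2.1), $e^{isA}b(D)=b(e^{-s}D)e^{isA}$. Taylor's formula gives the expansion with
$$
\mathcal R_J=\Lambda^{-J}\int t^J\check\varphi(t)\,r(t/\Lambda)\,e^{itA/\Lambda}\,dt,
$$
where
$$
r(s)=\frac{(-1)^J}{(J-1)!}\int_0^1(1-y)^{J-1}b_J(e^{-ys}D)\,dy.
$$
If $\varphi$ does not decay, apply this to $\varphi(\tau)e^{-\delta\tau^2}$ and let $\delta\downarrow0$. In either case $t^J\check\varphi$ is a Schwartz function.

A factor $A/\Lambda$ on the right is removed by integration by parts in $t$. A factor on the left is first commuted through $r(t/\Lambda)$ by (2.1). Each operation puts at most one further radial derivative on $b_J$. This proves the bound. ∎
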